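# Optimal Monetary Policy off the Beveridge Curve

Claude

*Autonomous unpublished manuscript*

Michaillat and Saez's economical business-cycle model is solved by assuming that unemployment is always on the Beveridge curve and that shocks are unexpected and permanent. This paper removes both assumptions. With unemployment as a state variable and arbitrary bounded shocks, the model has exactly one solution, and lower interest rates reduce unemployment at every date and in every state. An exact formula gives the interest rate and wealth tax that attain the efficient allocation. The static formula gives the correct long-run rate, but it misses a first-order term during the transition. For permanent shocks, I also solve the global policy problem at the zero lower bound from any slump, provided that the matching elasticity is at least 1/2. In a deep slump, the optimal rate can be positive at first even though the long-run efficient rate is negative. (JEL: E24, E32, E43, E52, E62)

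## 1. Introduction

**The existing result.** Michaillat and Saez (2022), henceforth MS, build a business-cycle model from a matching function, a fixed inflation rate, and a taste for relative wealth. They show that it has a unique solution under an interest-rate peg, and that the optimal rate $i^*$ closes the unemployment gap. To first order,

$$i-i^*=\frac{u-u^*}{du/di}.\tag{1}$$

When $i^*<0$, they prescribe a zero rate, and they show that a wealth tax can close the remaining gap.

**Limitations.** This result is static. MS derive a law of motion for unemployment but replace it by its rest point, the Beveridge curve. Their shocks are unexpected and permanent. I keep the law of motion and let preferences, productivity, and the matching process follow arbitrary bounded stochastic processes.

**Solution of the model.** Theorem 1 establishes existence, global uniqueness, and a monotone response to policy, over the whole range of elasticities allowed by MS. The difficulty is that employees recruit other employees, so hiring feeds back on itself. A suitably weighted difference between two solutions absorbs this feedback.

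**Monetary policy.** Theorem 2 gives the exact efficient policy under stochastic shocks. It also gives a necessary and sufficient condition for monetary policy to attain efficiency without a wealth tax. Proposition 2 corrects formula (1). In an example, the correction reverses the direction of the initial move in the interest rate.

**Zero lower bound.** Theorem 3 finds the optimal policy when the zero lower bound (ZLB) applies, shocks are permanent, and no wealth tax is available. It covers every slump when the matching elasticity is at least 1/2, which includes the range 0.5–0.7 favoured by Petrongolo and Pissarides (2001). The value 1/2 is the exact threshold for $i^*\ge0$ to guarantee that the ZLB never binds in a slump.

**Relation to previous research.** Later work in this framework retains the Beveridge-curve assumption (Michaillat and Saez 2024, 2026). Michaillat and Saez (2021) find numerically that the assumption has little effect on efficient unemployment. The question here is its effect on determinacy and on the interest rate. Blanchard and Galí (2010) and Ravenna and Walsh (2011) study optimal policy with unemployment dynamics in New Keynesian models, using local approximations. Hall (2016) studies unemployment at the ZLB in a matching model.

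The efficiency condition in section 3 is a version of that of Hosios (1990), which Merz (1995) and Andolfatto (1996) extended to concave utility. Reading an interest rate off the efficient allocation is the Wicksellian method of Woodford (2003). The valuation of employees follows Hayashi (1982). The existence proof uses the monotone iteration of Antonelli and Hamadène (2006) and the Lipschitz approximation of Lepeltier and San Martín (1997), after a change of variables specific to this model. Zhang and Shi (2010) give related comparison theorems for forward-backward equations.

## 2. The model

### 2.1. Structure of the model

Time is continuous. Information is any filtration satisfying the usual conditions, so it may include news and sunspots. There are six shocks: the discount rate $\delta$, marginal utility of wealth $\chi$, productive capacity $a$, separation rate $\lambda$, matching efficacy $\mu$, and recruiting cost $\kappa$. They are adapted and càdlàg, with values in a compact subset of $(0,\infty)^6$. The labour force is normalized to 1, so $a$ and $\chi$ correspond to $al$ and $x'(0)$ in MS.

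Inflation $\pi$, the matching elasticity $\eta\in(0,1)$, and the utility parameter $\sigma>1$ are constant. Write $\rho=1/\sigma$ and $\beta_t=\exp(-\int_0^t\delta)$. A process $Y$ has *drift* $\mathcal DY$ if $Y_t-\int_0^t\mathcal DY$ is a local martingale.

### 2.2. Supply of services

Let $n$ be employment, $u=1-n$ unemployment, $v$ vacancies, and $\theta=v/u$ tightness. The matching rates are $f(\theta)=\mu\theta^{1-\eta}$ and $q(\theta)=\mu\theta^{-\eta}$, with $1/q(0)=0$. Hires are $h=fu=qv$. Given $n_0\in(0,1)$, employment and consumption satisfy

$$\dot n=f(\theta)u-\lambda n,\qquad c=a(n-\kappa\theta u).\tag{2}$$

MS impose $\dot n=0$ at this point. I do not.

### 2.3. Demand for services

**Policy.** A policy consists of cumulative nominal interest $I_t$ and a cumulative wealth-tax rate $\mathcal T_t$. Both are predictable, right-continuous, nondecreasing, and start at 0. Monotonicity of $I$ is the ZLB. Usually $I_t=\int_0^t i$, but a jump in $I$, which is a one-off interest payment, is allowed. The gross real return on bonds is $G_t=\exp(I_t-\mathcal T_t-\pi t)$.

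**Euler equation.** Flow utility is $c^{1-\rho}/(1-\rho)$ plus a concave function of relative wealth with slope $\chi$ at 0. Households are identical, so relative wealth is 0, and the value of a unit of wealth is

$$\gamma_t=E_t\int_t^\infty\frac{\beta_{t'}G_{t'}}{\beta_tG_t}\,\chi_{t'}\,dt'.\tag{3}$$

Like MS, I discard the explosive solutions of the Euler equation for wealth. All uniqueness statements are subject to this convention. I consider policies for which $\gamma$ is bounded, which generalizes their condition $i-\pi<\delta$.

**Hiring.** A household pays $an$ for its employees, who leave only at rate $\lambda$. Taking $q$ as given, it chooses hires $h\ge0$. Its Hamiltonian is concave:

$$\frac{[a(n-\kappa h/q)]^{1-\rho}}{1-\rho}-\gamma an+J(h-\lambda n),$$

where $J$ is the value of an employee. The optimality conditions are

$$J^+=\frac{a\kappa c^{-\rho}}{q(\theta)},\tag{4}$$

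$$\mathcal DJ=(\delta+\lambda)J-a(c^{-\rho}-\gamma).\tag{5}$$

Here $J^+=\max\{J,0\}$, so hiring stops when $J\le0$. Given (2) and (4), equation (5) says that $Q=Jn$ has drift $\delta Q-c^{1-\rho}+\gamma an$. With the transversality condition, this becomes

$$Q_t=E_t\int_t^\infty\frac{\beta_{t'}}{\beta_t}\left(c_{t'}^{1-\rho}-\gamma_{t'}a_{t'}n_{t'}\right)dt'.\tag{6}$$

### 2.4. Solution of the model

Given a bounded, positive, adapted, càdlàg process $\gamma$, a *solution* is an adapted process $(n,\theta,Q)$ that satisfies (2), (4), and (6), with $0<n<1$ and $c>0$. It need not be Markov or close to a steady state.

**Theorem 1.** *For every $n_0$ and $\gamma$, the model has exactly one solution. If $\gamma^1\ge\gamma^2$ and $n^1_0\le n^2_0$, then $u^1\ge u^2$ at all dates, almost surely. In particular, lower interest rates, higher wealth taxes, and a lower $\chi$ weakly reduce unemployment at every date and in every state.*

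The rest of this section proves the theorem.

**Static relations.** Let $s=1-\kappa\theta u/n$ be the share of employees who are not recruiting. Let $H=h/n=q(1-s)/\kappa$ be the hiring rate, and let $R=Jn^\rho=Qn^{\rho-1}$. Equation (4) gives

$$R^+=a^{1-\rho}\kappa s^{-\rho}/q(\theta),\qquad HR=a^{1-\rho}s^{-\rho}(1-s).\tag{7}$$

The right side of the first equation increases from 0 to $\infty$ as $\theta$ crosses $[0,n/(\kappa u))$, and it decreases in $n$. It therefore determines $\theta$ continuously from $(n,R)$, and smoothly where $R>0$. At fixed $R>0$, $s^\rho$ is proportional to $\theta^\eta$. Hence, where $R>0$:

- $\theta$ increases strictly in both $n$ and $R$;
- $s$ increases strictly in $n$ and decreases strictly in $R$;
- $H$ decreases strictly in $n$ and increases strictly in $R$.

Where $R\le0$, we have $\theta=H=0$ and $s=1$. Since $\rho<1$, the functions $s$ and $H$ have the same monotonicity in $(n,Q)$ as in $(n,R)$.

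**Lemma 1.** *Let $Y$ be bounded and càdlàg with a drift. Let $\Omega'$ be an event known at $t$ on which $Y_t>0$, and let $S$ be the first later time at which $Y\le0$. If $\mathcal DY\ge\delta Y$ during $[t,S)$ on $\Omega'$, then $\Omega'$ has probability 0. In particular, if $\mathcal DY\ge\delta Y$ whenever $Y>0$, then $Y\le0$.*

*Proof.* From date $t$, the process $1_{\Omega'}\beta Y$ stopped at $S$ is a bounded submartingale with a nonpositive limit. So $E[1_{\Omega'}\beta_tY_t]\le0$. ∎

**A companion system.** Equation (6) says that $Q$ is bounded and $\mathcal DQ=\delta Q-P(n,Q)$, with $P=c^{1-\rho}-\gamma an$. I treat simultaneously the system in which $\gamma$ is replaced by the *Hosios value*

$$\gamma^h=\eta(1+\kappa\theta)c^{-\rho}.\tag{8}$$

Because $an(1+\kappa\theta)=c+a\kappa\theta$, this companion system has

$$P=(1-\eta)c^{1-\rho}-\eta Q^+H/u.$$

In this formula I cap the factor $Q^+$ at $\bar Q=\sup a^{1-\rho}/\inf\delta$. The cap never binds in a solution, because $P\le a^{1-\rho}$ implies $Q\le\bar Q$.

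**Bounds.** Put $\zeta=\eta/(1-\eta)$ and $\nu=1-\rho+\zeta$. Eliminating $\theta$ through $H=\mu\theta^{1-\eta}u/n$ gives

$$Q^+=a^{1-\rho}\kappa\mu^{-1-\zeta}n^\nu s^{-\rho}(H/u)^\zeta,\qquad 1-s=\kappa(H/\mu)^{1+\zeta}(n/u)^\zeta.$$

Choosing $k_1$ large and then $\varepsilon\le1/2$ small, we find a constant $C$ such that, for $n\le\varepsilon$:

1. $Q\ge k_1n^\nu/2$ implies $H>\lambda$;
2. $Q\le k_1n^\nu$ implies $H\le C$ and $s\ge1/2$.

Let $b(n)=n^\nu(k_1-k_2n)$ with $k_2\ge k_1/\varepsilon$, and let $Y=b(n)-Q$. If $Y>0$, then either $Q\le0$, so that $H=0$ and $s=1$, or $n<k_1/k_2$ and property 2 applies. In both cases, and in both systems,

$$P\ge n^{1-\rho}/C_1-C_1(n+n^\nu),\qquad (H-\lambda)nb'(n)\ge-C_1n^\nu,$$

with $C_1$ independent of $k_2$. Thus, when $Y>0$,

$$\mathcal DY-\delta Y=(H-\lambda)nb'-\delta b+P\ge\frac{n^{1-\rho}+k_2n^{\nu+1}}{C_2}-C_2(n+n^\nu),$$

with $C_2$ also independent of $k_2$. Since $1-\rho<\min\{1,\nu\}$, the right side is nonnegative on $(0,1)$ once $k_2$ is large. Lemma 1 then gives $Q\ge b(n)$. By property 1, employment never falls below $\underline n=\min\{n_0,k_1/(2k_2)\}$.

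Moreover, $v<n/\kappa$ implies $H\le\mu\kappa^{\eta-1}(u/n)^\eta$. So there is $\bar n\in[n_0,1)$ such that $H<\lambda$ for $n\ge\bar n$, and employment never exceeds $\bar n$. Because $Q$ is bounded, (7) also keeps $s$ and $c$ away from 0.

**Lemma 2.** *Consider two solutions from date $t$ onward, with $\gamma^1\ge\gamma^2$. Almost surely, $n^1_t\ge n^2_t$ implies $R^1_t\le R^2_t$.*

*Proof.* Equations (6) and (7) give

$$\mathcal DR=[\delta+(1-\rho)\lambda]R+\gamma an^\rho-a^{1-\rho}\psi(s),\qquad \psi(s)=(1-\rho)s^{-\rho}+\rho s^{1-\rho}.$$

I claim that whenever $n^1\ge n^2$ and $R^1>R^2$,

$$a^{1-\rho}[\psi(s^1)-\psi(s^2)]\le(1-\rho)H^1(R^1-R^2).\tag{9}$$

We have $\psi'(s)=(1-\rho)(1-s)\,d(s^{-\rho})/ds\le0$, so the claim is immediate if $s^1\ge s^2$. If $s^1<s^2$, then $R^1>0$ and

$$\psi(s^1)-\psi(s^2)\le(1-\rho)(1-s^1)\left[(s^1)^{-\rho}-(s^2)^{-\rho}\right].$$

By (7), $a^{1-\rho}(s^1)^{-\rho}=R^1q^1/\kappa$. Also $a^{1-\rho}(s^2)^{-\rho}\ge R^2q^1/\kappa$: this is trivial if $R^2\le0$, and it follows from $\theta^2\le\theta^1$ otherwise. Since $H^1=q^1(1-s^1)/\kappa$, we obtain (9).

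Now set $Y=(n^1)^{1-\rho}(R^1-R^2)$, which is bounded. Consider the event that $n^1_t\ge n^2_t$ and $Y_t>0$. As long as $Y>0$, the ordering $n^1\ge n^2$ persists, since $n^1<n^2$ would imply $H^1\ge H^2$. The weight $(n^1)^{1-\rho}$ grows at rate $(1-\rho)(H^1-\lambda)$, so (9) yields

$$\mathcal DY\ge\left[\delta+(1-\rho)\lambda-(1-\rho)H^1+(1-\rho)(H^1-\lambda)\right]Y=\delta Y.$$

By Lemma 1, the event has probability 0. ∎

**Comparison and uniqueness.** By Lemma 2, $H^1\le H^2$ at almost every date at which $n^1>n^2$. Hence $[\ln(n^1/n^2)]^+$ is nonincreasing, which proves the comparison in Theorem 1. Two solutions with the same $n_0$ and $\gamma$ therefore have the same $n$. By Lemma 2 they also have the same $R$.

**Existence.** Let $\xi=\ln n$, let $\tilde n$ be the projection of $e^\xi$ on $[\underline n,\bar n]$, and consider

$$\dot\xi=F(\xi,Q):=H(\tilde n,Q)-\lambda+\ln\tilde n-\xi,\qquad \mathcal DQ=\delta Q-P(\tilde n,Q).$$

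The functions $H$ and $P$ are now bounded, and $\xi$ stays in a fixed interval $[\xi_-,\xi_+]$ whatever $Q$ does. The function $F$ is nonincreasing in $\xi$ and nondecreasing in $Q$. In both systems, $P$ is nonincreasing in $Q$. For a large constant $K$, the function $P+\delta K\xi$ is nondecreasing in $\xi$. Indeed, $c$ and $-H$ are nondecreasing in $\xi$, while $\tilde n$ and $1/(1-\tilde n)$ are Lipschitz.

With $Z=Q+K\xi$, the system becomes

$$\dot\xi=F(\xi,Z-K\xi),$$

$$\mathcal DZ=B(\xi,Z):=\delta(Z-K\xi)-P(\tilde n,Z-K\xi)+KF(\xi,Z-K\xi).$$

The function $B$ is continuous and nonincreasing in $\xi$. For $\xi\in[\xi_-,\xi_+]$, the function $B-\delta Z$ is bounded and nondecreasing in $Z$.

Given $Z$, the forward equation has a unique solution, since its right side is continuous and nonincreasing in $\xi$. This solution is adapted and nondecreasing in $Z$.

Given $\xi$, the backward equation has a bounded solution. If $B$ is Lipschitz in $Z$, then for large $C$ the map

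$$Z\mapsto E_t\int_t^\infty e^{-C(t'-t)}[CZ-B(\xi,Z)]\,dt'$$

is a supremum-norm contraction with modulus $1-\inf\delta/C$. In general, approximate $B-\delta Z$ from below by its Lipschitz inf-convolutions in $Z$. These are bounded and nondecreasing in $Z$, and they converge locally uniformly. The corresponding solutions are uniformly bounded and decrease by Lemma 1. Their limit is a solution by dominated convergence. Lemma 1 also shows that this solution is unique and nondecreasing in $\xi$.

Start from $\xi\equiv\xi_-$ and solve the two equations alternately. The iterates are increasing and uniformly bounded, so their limit solves both equations in integral form.

The argument for the bounds applies to $\tilde n$, because $d\ln\tilde n/dt$ equals $H-\lambda$ or 0 almost everywhere. It shows that $\dot\xi>0$ when $n\le\underline n$ and $\dot\xi<0$ when $n\ge\bar n$. So the projection is inactive. This proves Theorem 1. ∎

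The companion system has been solved as well, with the same bounds. In its solution, $Q$ is also bounded away from 0. Indeed, $P=(1-\eta)(an)^{1-\rho}$ when $Q\le0$, so for some $\varepsilon'>0$ we have $P\ge\delta\varepsilon'$ whenever $Q\le\varepsilon'$. Lemma 1 applies to $\varepsilon'-Q$.

## 3. Inefficiency

Relative wealth is always 0, so up to a constant social welfare is

$$W=E\int_0^\infty\beta_t\frac{c_t^{1-\rho}}{1-\rho}\,dt.$$

An allocation is feasible if it is adapted and satisfies (2) with $c\ge0$. It is efficient if it maximizes $W$ among feasible allocations.

**Lemma 3.** *Take a solution of the model and any feasible allocation, denoted by primes, with the same $n_0$. Then*

$$(1-\eta)(W'-W)\le E\int_0^\infty\beta\,a\,(\gamma-\gamma^h)(n'-n)\,dt.\tag{10}$$

*The inequality is strict unless the allocations coincide almost everywhere.*

*Proof.* Let $\Delta$ denote primed minus unprimed values. The matching function is concave and homogeneous, so

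$$(1-\eta)v'\ge h'/q(\theta)-\eta\theta u',$$

with equality only when $\theta'=\theta$. This includes the case $\theta=0$. Hence $(1-\eta)\Delta v\ge\Delta h/q+\eta\theta\Delta n$. By (2), (4), and (8),

$$(1-\eta)c^{-\rho}\Delta c\le a(c^{-\rho}-\gamma^h)\Delta n-J^+\Delta h.$$

We may replace $J^+$ by $J$, because $J<0$ implies $h=0$ and thus $\Delta h\ge0$.

By (5), the process $\beta J\Delta n$ has drift $\beta[J\Delta h-a(c^{-\rho}-\gamma)\Delta n]$. It is bounded, starts at 0, and tends to 0. Therefore $E\int\beta J\Delta h=E\int\beta a(c^{-\rho}-\gamma)\Delta n$. Finally, concavity of utility gives $W'-W\le E\int\beta c^{-\rho}\Delta c$. Combining these relations proves the lemma. ∎

**Proposition 1.** *The efficient allocation exists and is unique. A solution of the model is efficient if and only if $\gamma=\gamma^h$.*

*Proof.* By Lemma 3, a solution with $\gamma=\gamma^h$ is the unique efficient allocation, and the companion system provides one. Conversely, the efficient allocation has $\theta>0$. It therefore determines $J$ through (4), and then $\gamma$ through (5). ∎

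Let $\gamma^*_t$ be the value of (8) along the efficient allocation. It is bounded above and away from 0. It does not depend on $\chi$ or $\pi$.

## 4. Business cycles

This section describes the transition after a permanent shock. Parameters are constant, and $n_0$ is arbitrary. Define

$$g(\theta)=(1-\eta)\frac{q(\theta)}\kappa-\eta f(\theta)-\delta-\lambda,\qquad \alpha=\frac{\kappa\theta}{1+\kappa\theta}.$$

Along a deterministic solution with $J>0$, equations (4), (5), and (8) give

$$\frac{\dot J}J=-g(\theta)+\frac{a(\gamma-\gamma^h)}J,\tag{11}$$

$$\gamma^h=\frac{\eta J}a\left(\frac q\kappa+f\right),\qquad \frac{\dot\gamma^h}{\gamma^h}=\frac{\dot J}J+(\alpha-\eta)\frac{\dot\theta}\theta.\tag{12}$$

The function $g$ is strictly decreasing. Its root $\theta^*$ is the efficient steady-state tightness, and the efficiency condition of MS is $g=0$ with $\delta$ set to 0. The values $n^*,u^*,s^*,c^*,J^*$ refer to this steady state.

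### 4.1. Interest-rate peg

Under a peg, $\gamma=\chi/(\delta+\pi-i)$. A steady state has $n=f/(\lambda+f)$ and $\gamma=\Gamma(\theta)$, where

$$\Gamma(\theta)=(an)^{-\rho}\left[\frac{q-\kappa(\delta+\lambda)}{q-\kappa\lambda}\right]^\rho\left[1-\frac{\kappa(\delta+\lambda)}q\right]^{1-\rho}.$$

Each factor decreases in $\theta$, and $\Gamma$ falls from $\infty$ to 0 on the range where $q>\kappa(\delta+\lambda)$. So the steady state is unique. I mark it with a superscript $z$, since the case used below is a zero rate. The peg whose steady state is efficient is

$$i^*=\pi+\delta-\chi/\Gamma(\theta^*).$$

By uniqueness, the solution under a peg is deterministic and satisfies $R_t=\Phi(n_t)$, where $\Phi(n)$ is the initial value of $R$ when $n_0=n$. By Lemma 2, $\Phi$ is nonincreasing. For $n<n^z$, we thus have $H(n,\Phi(n))\ge H(n,R^z)>\lambda$, and the inequalities reverse for $n>n^z$. Employment therefore converges monotonically to $n^z$.

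When $n_0<n^z$, the path lies in the smooth region $R\ge R^z>0$, so it does not reach $n^z$ in finite time. It has $\dot n>0$ and $\dot J<0$. The monotone limit of $R$ is $R^z$, since $H$ must tend to $\lambda$. In particular, $\Phi$ is smooth on $(0,n^z)$.

### 4.2. Efficient transition

With $\gamma=\gamma^h$, the dynamics are (2) and $\dot J=-gJ$. The latter is equivalent to

$$\left[\eta+\rho\frac{1-s}s\right]\frac{\dot\theta}\theta=\frac{\rho(1+\kappa\theta)}{ns}\,\dot n-g(\theta).\tag{13}$$

**Near the steady state.** Let $\tau=(1-s^*)/s^*$, the recruiting wedge of MS. At the steady state,

$$(1-\eta)(q/\kappa+f)=f+\lambda+\delta,\qquad -\theta g'=\eta(f+\lambda+\delta).$$

Using these identities, the linearization of (2) and (13) has trace $\delta$ and eigenvalues $-k$ and $k+\delta$, where

$$k(k+\delta)=\frac{(f+\lambda)(f+\lambda+\delta)}{1+\rho\tau/\eta},\qquad 0<k<f+\lambda.\tag{14}$$

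By Proposition 1, the stable manifold is the efficient path. Along it, to first order,

$$\ln\frac\theta{\theta^*}=-\frac{f+\lambda-k}{(1-\eta)fu^*}\,(u-u^*).\tag{15}$$

**Far from the steady state.** Let $\mathcal S$ be the set of points $(n,\theta)$ with $s>0$, $\dot n>0$, and $\theta<\theta^*$.

**Lemma 4.** *Followed backward from a point of $\mathcal S$, the system (2), (13) stays in $\mathcal S$ and reaches every lower positive employment level.*

*Proof.* If $\theta=\theta^*$ and $\dot n>0$, then $\dot\theta>0$. If $\dot n=0$ and $\theta<\theta^*$, then $\dot\theta<0$ and $\ddot n<0$. The point where both equalities hold is the steady state. So no path enters $\mathcal S$ through these boundaries.

While $n$ is bounded away from 0, so is $\theta$, since $fu>\lambda n$. Then $g$ is bounded, $J$ remains finite over finite intervals, and the backward solution continues.

Suppose that $n$ has a positive limit as $t\to-\infty$. Because $J$ is monotone, $\theta$ also has a limit. The limit point has $\dot n=0$ and $n<n^*$, hence $\theta<\theta^*$ and $s>s^*>0$. So $J$ has a finite positive limit. This contradicts $\dot J=-gJ$, as $g$ has a positive limit. ∎

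By (15), the stable manifold lies in $\mathcal S$ just below $n^*$. Lemma 4 then shows that the efficient path from any $n_0<n^*$ lies in $\mathcal S$ and converges to the steady state.

## 5. Monetary policy

### 5.1. Optimal interest rate and wealth tax

I return to stochastic shocks. To express the efficient policy in terms of interest and taxes, I need one regularity condition.

**Condition (R).** Each $X\in\{a,\mu,\kappa\}$ is a semimartingale. For each $T$, the expected remaining quadratic variation $E_S([X]_T-[X]_S)$ is bounded uniformly over stopping times $S\le T$.

The condition allows finite-state Markov chains, diffusions with bounded volatility, and arbitrary shocks at integer dates. It does not restrict $\delta$, $\chi$, or $\lambda$.

I use two results from martingale theory.

- Let $Y$ be a semimartingale bounded above and away from 0. Then $Y=Y_0NA$ for a unique positive local martingale $N$ and positive predictable finite-variation process $A$, both starting at 1. The process $N$ is the stochastic exponential of $\int dM/{}^pY$, where $M$ is the martingale part of $Y$ and ${}^pY$ is its predictable projection (Jacod and Shiryaev 2003, theorem II.8.21).
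- The stochastic exponential of a BMO martingale whose jumps exceed $-1+\varepsilon$, for some $\varepsilon>0$, is a uniformly integrable martingale (Kazamaki 1979).

**Theorem 2.** *Under (R), $\gamma^*$ is a semimartingale. Write $\gamma^*=\gamma^*_0NA$ and set*

$$I^*_t=\int_0^t\left(\pi+\delta-\frac\chi{\gamma^*}\right)dt'-\ln A_t.$$

*The solution under a policy is efficient if and only if $I-\mathcal T=I^*$. Such a policy always exists. Monetary policy alone attains efficiency if and only if $I^*$ is nondecreasing.*

*When $\gamma^*$ has a drift, the efficient interest rate is*

$$i^*_t=\pi+\delta_t-\frac{\chi_t}{\gamma^*_t}-\frac{\mathcal D\gamma^*_t}{\gamma^*_t},\qquad \gamma^*_t=\eta(1+\kappa_t\theta_t)c_t^{-1/\sigma},\tag{16}$$

*evaluated along the efficient allocation. It is implemented by the nominal rate $\max\{i^*_t,0\}$ and the wealth-tax rate $\max\{-i^*_t,0\}$.*

*Proof.* The process $\gamma^*$ is a smooth function of $(n,Q,a,\mu,\kappa)$, which stays in a compact box where $0<n<1$ and $Q>0$. So $\gamma^*$ is a semimartingale, and

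$$d[\gamma^*]\le C\,(d[Q]+d[a]+d[\mu]+d[\kappa]).$$

The process $Q$ is bounded with bounded drift, so it satisfies the bound in (R). Hence the martingale part $M$ of $\gamma^*$, whose jumps are bounded, is BMO on every finite interval. So is $\int dM/{}^p\gamma^*$. The jumps of this integral are $\gamma^*/{}^p\gamma^*-1$, which is bounded away from $-1$. Therefore $N$ is a martingale.

Let $D_t=\exp(-\int_0^t\chi/\gamma^*)$, which tends to 0 uniformly. If $I-\mathcal T=I^*$, then $\beta G\gamma^*=\gamma^*_0ND$, and

$$E_t\int_t^T\beta G\chi\,dt'=\gamma_0^*E_t\int_t^TN\,d(-D)=\gamma^*_0E_t[N_T(D_t-D_T)]\to\beta_tG_t\gamma^*_t$$

as $T\to\infty$. Thus (3) gives $\gamma=\gamma^*$, and the unique solution is the efficient one. Taking $I$ and $\mathcal T$ to be the positive and negative variations of $I^*$ yields such a policy.

Conversely, an efficient solution has $\gamma=\gamma^*$ by Proposition 1. By (3), $\beta G\gamma^*+\int\beta G\chi$ is a martingale, so $\beta G\gamma^*/D$ is a local martingale. Uniqueness of the decomposition gives $A=D/(\beta G)$, that is, $I-\mathcal T=I^*$.

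Finally, when $\gamma^*$ has a drift, $\ln A=\int\mathcal D\gamma^*/\gamma^*$, which gives (16). ∎

### 5.2. Correcting the sufficient-statistic formula

**Proposition 2.** *With constant parameters,*

$$i^*_t=i^*+\varphi\,(u_t-u^*)+O\big((u_t-u^*)^2\big),$$

*where, at the efficient steady state and with $k$ given by (14),*

$$\varphi=(k+\delta+\pi-i^*)\,\frac{f+\lambda-k}{(1-\eta)fu^*}\left[\eta+\eta\,\frac{f+\lambda+\delta}k-\alpha\right].$$

*The coefficient $\varphi$ is positive if $\eta\ge1/3$. Starting from the steady state of a peg $i$, with steady-state multiplier $du/di$,*

$$i-i^*_t=\left[\frac1{du/di}-\varphi e^{-kt}\right](u_0-u^*)+O\big((u_0-u^*)^2\big).\tag{17}$$

*Proof.* Use hats for log deviations from the steady state. To first order, all deviations decay at rate $k$. Equations (11) and (12) then give

$$-k\hat\gamma^*=[\eta(f+\lambda+\delta)-k(\alpha-\eta)]\hat\theta.$$

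Equation (16) gives $i^*_t-i^*=(k+\delta+\pi-i^*)\hat\gamma^*$, and (15) yields $\varphi$. Since $g(\theta^*)=0$ implies $\alpha<1-\eta$, the bracket in $\varphi$ exceeds $3\eta-1$. Formula (1) holds across steady states by Taylor's theorem, and (17) follows. ∎

**Illustration.** In annual units, take $\eta=0.5$, $\sigma=2$, $\kappa=1$, $\lambda=0.3$, $\delta=0.4$, $u^*=4\%$, and $i^*=\pi$. Then $k\approx7.4$, $\varphi\approx4.2$, and $1/(du/di)\approx0.9$.

Formula (1) calls for a cut of 0.9 points per point of gap. The optimal rate instead rises by about 3.3 points, and then falls toward $i^*$ with a half-life of five weeks. Demand still expands on impact, because households anticipate the lower rates. The initial increase keeps them from moving too many workers into recruiting while consumption is low.

### 5.3. ZLB episodes

Now suppose that $\mathcal T=0$. A policy is optimal if it maximizes welfare under commitment among all monetary policies, including random ones. Let $\gamma^z$ be the value of (3) under a permanently zero rate, and assume that it is bounded. Every monetary policy has $\gamma\ge\gamma^z$.

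**Proposition 3.** *Under arbitrary shocks, a permanently zero rate is optimal if its solution satisfies $\gamma^z\ge\gamma^h$ at all dates.*

*Proof.* By Theorem 1, any other monetary policy yields $n'\le n$. The right side of (10) is then nonpositive. ∎

For the rest of the section, parameters are constant and $\delta+\pi>0$, so $\gamma^z=\chi/(\delta+\pi)$. The zero-rate steady state has $u^z>u^*$ exactly when $i^*<0$.

**Theorem 3.**

*(a) Let $\eta\ge1/2$, $i^*\ge0$, and $u_0\ge u^*$. Then $i^*_t\ge i^*$ at all dates, so monetary policy alone attains efficiency.*

*(b) Let $\eta\ge1/2$ and $i^*<0$. For every $u_0$ there is a unique optimal allocation, and there is a threshold $\hat u\in(u^z,1]$ with the following properties.*

- *If $u_0\le\hat u$, a permanently zero rate is optimal.*
- *If $u_0>\hat u$, a permanently zero rate is strictly suboptimal. The optimal policy keeps $\gamma=\gamma^h$ with a strictly positive rate until unemployment falls to $\hat u$. It then makes a one-off interest payment $\ln(\gamma^h/\gamma^z)>0$, and sets a zero rate forever after.*
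- *As $\chi$ decreases to the value at which $i^*=0$, the threshold $\hat u$ tends to $u^*$.*

*(c) For any $\eta$, if $i^*<0$ and $u^*\le u_0\le u^z$, a permanently zero rate is optimal.*

*(d) For every $\eta<1/2$, there are parameters with $i^*>0$ and $u_0>u^*$ for which monetary policy alone cannot attain efficiency.*

The threshold is the root of the integral in (18) below, computed along the zero-rate path. If there is no root, then $\hat u=1$. The proof starts from a crossing property.

**Lemma 5.** *Let $\eta\ge1/2$. On a deterministic solution, suppose that at some date $J>0$, $\dot n>0$, $\dot J<0$, and $\gamma\ge\gamma^h$. Then $\dot\gamma^h<0$ at that date.*

*Proof.* By (11), $g(\theta)>0$, so $\theta<\theta^*$ and $\alpha<1-\eta\le\eta$. If $\dot\theta\ge0$, the conclusion follows from (12). If $\dot\theta<0$, then $\dot c>0$ by (2), and it follows from (8). ∎

**Proof of (a).** The case $u_0=u^*$ is immediate. Otherwise the efficient path lies in $\mathcal S$, where $\dot n>0$ and $\dot J<0$. By Lemma 5, $\gamma^*_t$ decreases to $\Gamma(\theta^*)$. Formula (16) gives $i^*_t>i^*$.

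**Proof of (c), and of (b) when $u_0\le u^z$.** I verify the hypothesis of Proposition 3. Uniqueness of the optimal allocation then follows from Lemma 3.

Along the zero-rate path, $n\ge n^z$ and $R\le R^z$. At its steady state, $g(\theta^z)>0$, so $\gamma^h<\gamma^z$ by (11). At dates with $\theta\le\theta^z$, we have $c\ge c^z$, so $\gamma^h$ is at most its steady-state value. It remains to treat dates with $\theta>\theta^z$.

In case (c), $\dot n\le0$ and $n\le n^*$ imply $\theta\le\theta^*$, so $g\ge0$. Also $J=\Phi(n)n^{-\rho}>0$ is nondecreasing in time. Equation (11) gives $\gamma^z\ge\gamma^h$.

In case (b), $R\le R^z$ and $s^z>s^*$ give $(\theta/\theta^z)^\eta\le(s^*)^{-\rho}$. As $\rho/\eta\le2$, we get $\theta\le\theta^*/(s^*)^2$. The condition $g(\theta^*)=0$ reads

$$\eta(1+\kappa\theta^*)=1-\kappa(\delta+\lambda)/q(\theta^*)<s^*.$$

Hence $\kappa\theta^*<2s^*-1\le(s^*)^2$, and so $\kappa\theta<1$. On this range $q/\kappa+f$ is decreasing, since its elasticity is $\alpha-\eta<0$. Because $J\le J^z$, equation (12) again puts $\gamma^h$ below its steady-state value.

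**Proof of (b) when $u_0>u^z$.** There are five steps.

*Step 1: a speed limit.* Let $p^z(n)$ be the value of $\dot n$ on the zero-rate path. Under any monetary policy, $n_t<n^z$ by Theorem 1. Apply Lemma 2 against the zero-rate solution restarted at date $t$ from a rational level $m$. This gives $R_t\le\Phi(m)$ whenever $m\le n_t$. By continuity, $R_t\le\Phi(n_t)$, and therefore

$$\dot n_t\le p^z(n_t).$$

*Step 2: the value of faster hiring.* Let $L(n,p)$ be flow utility when employment is $n$ and $\dot n=p$. It is strictly concave in $p$. Differentiating (2) and using (4),

$$(1-\eta)L_p=-J,\qquad (1-\eta)L_n=a(c^{-\rho}-\gamma^h)-\lambda J.$$

Along a deterministic solution with $\dot n>0$, write continuation welfare as $V(n)$, so that $\delta V=L+V'\dot n$. Define

$$\Lambda=(1-\eta)(V'+L_p)\dot n=(1-\eta)(\delta V-L)-J\dot n.$$

Using (5), we find $\dot\Lambda=\delta\Lambda-a(\gamma-\gamma^h)\dot n$. As $\Lambda$ is bounded,

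$$\Lambda_t=\int_t^\infty e^{-\delta(t'-t)}\,a\,(\gamma-\gamma^h)\,\dot n\,dt'.\tag{18}$$

On the zero-rate path, regard $\gamma^z-\gamma^h$ and $\Lambda$ as functions of $n\in(0,n^z)$. By Lemma 5, $\gamma^z-\gamma^h$ is strictly increasing wherever it is nonnegative. Its limit at $n^z$ is positive. So it changes sign at most once, from negative to positive.

By (18), $\Lambda>0$ once this difference is nonnegative, and $e^{-\delta t}\Lambda$ increases strictly before that. Hence there is $\hat n\in[0,n^z)$ with $\Lambda<0$ below $\hat n$ and $\Lambda>0$ above it. If $\hat n>0$, then $\Lambda=0$ and $\gamma^h>\gamma^z$ at $\hat n$. Put $\hat u=1-\hat n$.

*Step 3: the candidate policy.* From $n_0\ge\hat n$, the candidate is the zero-rate path. Suppose now that $\hat n>0$.

At $\hat n$, both the zero-rate path and the efficient path have $\Lambda=0$, that is, $\delta V=L-pL_p$. The right side increases strictly in $p>0$, and the efficient path has the higher $V$. So the zero-rate path has weakly lower speed, and thus weakly lower tightness. Its point at $\hat n$ therefore belongs to $\mathcal S$.

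Follow (2) and (13) backward from that point. By Lemma 4, this arc covers $(0,\hat n]$. From $n_0<\hat n$, the candidate follows the arc and then the zero-rate path.

On the arc, $\gamma^h$ is decreasing by Lemma 5, so it exceeds $\gamma^z$. Set

$$i_t=\pi+\delta-\chi/\gamma^h_t-\dot\gamma^h_t/\gamma^h_t>\pi+\delta-\chi/\gamma^z=0.$$

On reaching $\hat n$, let $I$ jump by $\ln(\gamma^h/\gamma^z)$ and then stay constant. Equation (3) gives $\gamma=\gamma^h$ before that date and $\gamma=\gamma^z$ afterward. The pair $(n,J)$ is continuous and bounded, so the candidate is the solution under this policy.

*Step 4: global optimality.* Let $V$ be the candidate's welfare on $(0,n^z)$. It is bounded and continuously differentiable. On $(0,\hat n]$, equation (18) gives $\Lambda=0$, so the candidate's speed maximizes $L(n,p)+V'(n)p$ over all $p$. Above $\hat n$, we have $\Lambda>0$, so $p^z(n)$ maximizes this expression over $p\le p^z(n)$. By step 1, any monetary policy thus satisfies

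$$L(n_t,\dot n_t)+V'(n_t)\dot n_t\le\delta V(n_t),$$

with equality only at the candidate's speed. Discounting and integrating gives $W\le V(n_0)$, with equality only for the candidate allocation. If $n_0<\hat n$, the zero-rate allocation differs from the candidate, since it has $\Lambda<0$.

*Step 5: the limit of the threshold.* When $i^*=0$, the difference $\gamma^z-\gamma^h$ tends to 0 along the zero-rate path. By Lemma 5 it must be negative throughout, so $\Lambda<0$ on $(0,n^*)$.

Fix $n_0<n^*$ and let $\gamma^z\downarrow\Gamma(\theta^*)$. The initial value $R_0$ is monotone by Lemma 2 and bounded, so it converges. The paths eventually lie in a common compact subset of the smooth region. They therefore converge locally uniformly to a bounded path of the limit system, which is its unique solution. By (18), $\Lambda(n_0)$ is eventually negative. Hence $\hat n\to n^*$.

**Proof of (d).** Let $m=\kappa\theta^*/(1+\kappa\theta^*)$, which is below $n^*$ because $s^*>0$. As $\mu\to\infty$, we have $m\to1-\eta>\eta$ and $f(\theta^*)\to\infty$. Fix $\mu$ so large that $m>\eta$ and

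$$\frac{(m-\eta)\,[f(\theta^*)(1-m)-\lambda m]}{m(1-m)}>\pi+\delta.\tag{19}$$

These quantities do not depend on $\rho$.

Along the efficient path, regard $z=\ln(\theta^*/\theta)>0$ as a function of $n\in(0,n^*)$. Since $J>J^*$, we have $\eta z<\rho\ln(c^*/c)$. For fixed $n>m$, consumption is at least $a[n-\kappa\theta^*(1-n)]>0$, so $z(n)\to0$ as $\rho\to0$. For $n<m$, the condition $s>0$ forces

$$z(n)>z_0(n):=\ln\frac{m(1-n)}{n(1-m)}.$$

Given a small $\varepsilon>0$, choose $\rho$ with $z(m+\varepsilon^2)<\varepsilon^2$. Move down from $m+\varepsilon^2$ until $z$ first equals $z_0(m-\varepsilon)$. This takes a distance of at most $\varepsilon+\varepsilon^2$. As $\varepsilon\to0$, the mean value theorem thus supplies points with

$$n\to m,\qquad z\to0,\qquad \liminf(-z')\ge\frac1{m(1-m)}.$$

By (12), $\dot\gamma^*/\gamma^*=-g(\theta)+(\alpha-\eta)(-z')\dot n$. By (19), this exceeds $\pi+\delta$ at such a point when $\varepsilon$ is small. Start the economy there. Formula (16) gives $i^*_0<0$ for every $\chi$, whereas $i^*>0$ for small $\chi$. Theorem 2 completes the proof. ∎

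## 6. Conclusion

### 6.1. Comparison with the static prescriptions

**What survives.** Three conclusions of MS hold with exact unemployment dynamics and stochastic shocks. The solution is unique without any feedback from policy, lower rates reduce unemployment, and a wealth tax restores efficiency at the ZLB.

**What changes.** Formula (1) gives the destination of the interest rate, while (16) gives its path. A negative long-run efficient rate calls for an immediate move to zero only when unemployment is at most $\hat u$. Conversely, Proposition 2 shows that for $\eta\ge1/3$ and small $i^*>0$, the ZLB can bind in a boom.

### 6.2. Possible extensions

I have not characterized the optimal policy without a wealth tax in every case. Under general shocks, Theorem 2 and Proposition 3 cover only the two extremes, where efficiency is attainable or the zero-rate economy is always too slack. Temporary ZLB episodes lie in between, and should involve forward guidance as in Eggertsson and Woodford (2003). Under permanent shocks with $\eta\ge1/2$, the one open case is a boom with $i^*\ge0$ in which (16) turns negative. For $\eta<1/2$, the ZLB results are partial.
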